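\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dl}[1]{\delta^{(#1)}}
\newcommand{\Aut}{\underline{\operatorname{Aut}}}

\title{Iterative $q$-difference rings via partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Masuoka and Yanagawa \cite{MY} proved that the iterative $q$-difference modules over an iterative
$q$-difference ring $R$ are governed by a cocommutative $\times_R$-bialgebra $\cH$, and thereby deduced
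Hardouin's Picard-Vessiot theory \cite{H} from that of Amano and Masuoka \cite{AM}. We give a short
elementary proof, which consists of evaluating operators at the powers of the variable and expanding
in partial fractions. It works in all characteristics at once. It also shows that $\cH$ is always the
smash product of $R$ with an explicit cocommutative pointed Hopf algebra; in positive characteristic,
\cite{MY} presents $\cH$ only as a quotient of a smash product.
\end{abstract}

\maketitle

\section*{Introduction}

Picard-Vessiot theory attaches a Galois group to a linear differential or difference equation; the
standard accounts are by van der Put and Singer \cite{PS1} (1997), \cite{PS2} (2003). Building on Takeuchi
\cite{T} (1989), Amano and Masuoka \cite{AM} (2005) treated both kinds of equations together, by letting
the operators range over a cocommutative pointed Hopf algebra $D$.

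Hardouin \cite{H} (2010) constructed a Picard-Vessiot theory for $q$-difference equations with $q$ a root
of unity. Her rings $R$ contain a variable $t$, and carry an automorphism $\sigma$ with $\sigma(t)=qt$
together with divided powers $\dl{k}$ of the $q$-derivative. The product rule
\[ \dl{k}(xy)=\sum_{i+j=k}\sigma^i(\dl{j}(x))\,\dl{i}(y) \]
comes from a Hopf algebra that is not cocommutative. Masuoka and Yanagawa \cite{MY} (2013) showed
that her main theorems nevertheless follow from \cite{AM}; this is \cite[Claim 4.1]{MY}. Their key result
\cite[Theorem 3.15]{MY} says that the $R$-ring $\cH$ generated by the $\dl{k}$ is a cocommutative
$\times_R$-bialgebra in the sense of Sweedler \cite{S} (1974), whose modules have duals when they are finitely
generated projective over $R$. To prove it, they decompose $\cH$ as a crossed coproduct, remove a $2$-cocycle
by a vanishing theorem for dual Sweedler cohomology, and construct a substitute for the antipode. They
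then obtain $\cH\simeq R\#D$ in characteristic zero. In positive characteristic they obtain a surjection
$R\#D\to\cH$ for a different $D$, and must check separately that the Picard-Vessiot extensions are
$\cH$-modules.

The purpose of this paper is to replace all these steps by two observations. First, the matrix
$(\dl{k}(t^m))_{k,m}$ is unitriangular, so that every identity in $\cH$ or in $\cH\otimes_R\cH$ can be tested
on the powers of $t$. The cocommutativity of $\cH$ is then just the commutativity of $R$. Second, let
$\partial_n$ be the ordinary divided derivatives, $\partial_n(t^m)=\binom{m}{n}t^{m-n}$. The eigenvalues of
$t^k\dl{k}$ and of $t^n\partial_n\sigma^i$ on $1,t,t^2,\dots$ have the generating functions
\[ \frac{z^k}{(1-z)(1-qz)\cdots(1-q^kz)}\qquad\text{and}\qquad\frac{(q^iz)^n}{(1-q^iz)^{n+1}}. \]
By partial fractions, these are two bases of the same vector space. Hence $\cH\simeq R\#D$ in every
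characteristic, where $D$ is the Hopf algebra spanned by the $\partial_n\sigma^i$; see Theorem \ref{thm:main}.
No result of \cite{MY} is used in the proof.

Several ingredients have earlier sources. The plan of reaching \cite{AM} through $\cH$ is that of \cite{MY}.
The faithfulness of the action of $\cH$ on $R$ is \cite[Proposition 3.19]{MY}; there it is a consequence of
cocommutativity, and we reverse the order. Reading off a coproduct from a product rule is how Sweedler
\cite{S} treats differential operators. Hardouin verifies the symmetry of her product rule by computation
\cite[Lemma 2.11]{H}, and finds an iterative derivation on the fixed field of $\sigma$
\cite[Proposition 3.6]{H}. Closest to our second observation is the work of Le Stum and Quir\'os \cite{LQ}
(2018), who identify twisted and ordinary differential operators after completion, with explicit formulas.
Lemma \ref{lem:pf} is a counterpart at roots of unity, in which the powers of $\sigma$ take the place of the
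completion. In characteristic zero, a related phenomenon is the presence of primitive elements in the Cartan
part of Lusztig's quantum group of divided powers; see Lentner \cite{L} (2017).

The paper is organized as follows. Section \ref{sec:review} states the results of \cite{AM} to which
everything is to be reduced, and Section \ref{sec:xR} recalls $\times_R$-bialgebras. The new argument is in
Section \ref{sec:main}. Hardouin's theorems are deduced in Section \ref{sec:Hardouin}. Section \ref{sec:skew}
shows that the generalization in \cite[Section 5]{MY} is covered as well.

\section{Review of Picard-Vessiot theory for\\ artinian simple module algebras}\label{sec:review}

Let $D$ be a cocommutative pointed Hopf algebra over a field $\Bbbk$. Assume that its irreducible component
$D^1$ containing $1$ is \emph{Birkhoff-Witt}, that is, a tensor product of coalgebras each spanned by an
infinite sequence of divided powers. All $D$-module algebras are non-zero and commutative. We write $W^D$ for
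the invariants of a $D$-module $W$, and $Q(A)$ for the total quotient ring of a ring $A$. The ring $A$ is
\emph{total} if $A=Q(A)$. A $D$-module algebra is \emph{simple} if it has no non-trivial $D$-stable ideal, and
\emph{AS} if it is also artinian.

Let $K$ be AS, and let $C$ be the field $K^D$. An extension $L/K$ of AS $D$-module algebras is \emph{PV}
if $L^D=C$ and there is an intermediate $D$-module algebra $A$ such that $L=Q(A)$ and
$\cO:=(A\otimes_KA)^D$ generates the left $A$-module $A\otimes_KA$. We then speak of the PV extension
$(L/K,A,\cO)$. Let $\Aut(A/K)$ denote the functor which sends a commutative $C$-algebra $T$ to the group of
$D$-linear $K\otimes_CT$-algebra automorphisms of $A\otimes_CT$.

Let $V$ be a module over the smash product $K\#D$, with a $K$-basis of $n$ elements. A \emph{fundamental
matrix} for $V$ in a $D$-module algebra $A\supset K$ is a matrix $Y\in\mathrm{GL}_n(A)$ whose columns are the
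coordinates of elements of $(A\otimes_KV)^D$. (The convention of \cite{AM} leads to ${}^tY^{-1}$, which makes
no difference below.) If $A$ is simple and $A=K[Y,1/\det Y]$, we call $A$ a \emph{PV ring} for $V$.

\begin{theorem}[Amano and Masuoka]\label{thm:AM}
Let $K$ and $C$ be as above. In {\rm (2)--(4)}, let $(L/K,A,\cO)$ be a PV extension.
\begin{itemize}
\item[(1)] \cite[Corollary 2.5, Lemma 2.8]{AM} The ring $K$ is a finite product of fields, and every
$K\#D$-module is $K$-free. A $D$-module subalgebra of $K$ is AS if and only if it is total.
\item[(2)] \cite[Proposition 3.4, Remark 3.11, Corollary 3.12]{AM} The algebra $A$ is simple, and
\[ \mu:A\otimes_C\cO\to A\otimes_KA,\qquad a\otimes h\mapsto(a\otimes1)h, \]
is bijective. The algebra $\cO$ is a Hopf algebra over $C$ which coacts on $A$ by
$\theta(a)=\mu^{-1}(1\otimes a)$. This coaction identifies $\bG=\operatorname{Spec}\cO$ with $\Aut(A/K)$.
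\item[(3)] \cite[Theorem 3.9 and its proof]{AM} The closed subgroup schemes
$\bH=\operatorname{Spec}(\cO/\fa)$ of $\bG$ correspond bijectively to the intermediate AS $D$-module algebras
$M$ of $L/K$, by
\[ M=\{x\in L\mid 1\otimes x-x\otimes1\in\fa\,(L\otimes_KL)\}, \]
and $(L/M,AM,\cO/\fa)$ is a PV extension. If $\bH$ is normal, then $(M/K,A^{\bH},\cO')$ is a PV extension,
where $\operatorname{Spec}\cO'=\bG/\bH$.
\item[(4)] \cite[Theorem 4.6 and its proof, Corollary 4.8]{AM} The group scheme $\bG$ is algebraic if and only
if $A$ is a PV ring for some $V$.
\item[(5)] \cite[Theorems 4.6, 4.11]{AM} If $C$ is algebraically closed, then for every $V$ there is a PV
extension $(L/K,A,\cO)$ in which $A$ is a PV ring for $V$.
\end{itemize}
\end{theorem}

The next lemma only adapts this theorem to the wording of \cite{H}. Its first part is the usual uniqueness
argument, as in \cite{PS2}; for the others compare \cite[Remark 1.2, Proposition 1.3]{MY}. Let $L^{\bH}$ be
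the set of fractions $a/b\in Q(A)$ such that
\[ \gamma(a\otimes1)\,(b\otimes1)=(a\otimes1)\,\gamma(b\otimes1)
\quad\text{for all $T$ and all $\gamma\in\bH(T)$}. \]
We call $L/M$ \emph{separable} if $E\otimes_ML$ is reduced for every $M$-algebra $E$ which is a field.

\begin{lemma}\label{lem:suppl}
Let $(L/K,A,\cO)$ be a PV extension with $C$ algebraically closed, and let $M$ correspond to
$\bH=\operatorname{Spec}(\cO/\fa)$.
\begin{itemize}
\item[(1)] If $A$ is a PV ring for $V$, then every PV ring $A'$ for $V$ is isomorphic to $A$ over $K$.
\item[(2)] $M=L^{\bH}$.
\item[(3)] $L/M$ is separable if and only if $\bH$ is reduced.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $P=A\otimes_KA'\neq0$. The fundamental matrices $Y$, $Y'$ give two invariant bases of $P\otimes_KV$,
so $Z=Y^{-1}Y'\in\mathrm{GL}_n(P^D)$. Put $U=C[Z,1/\det Z]$. The product map $A\otimes_CU\to P$ is
surjective. Its domain is a direct sum of copies of the simple $A\#D$-module $A$, so its kernel is generated
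by invariants. These lie in $1\otimes U$, so the kernel is zero. The Nullstellensatz provides a $C$-algebra
map $U\to C$, and hence a $D$-linear $K$-algebra map $A'\to P\simeq A\otimes_CU\to A$. It is injective since
$A'$ is simple, and surjective since it sends $Y'$ into $Y\,\mathrm{GL}_n(C)$.

(2) Take the universal point of $\bH$ and apply $\mu$. This shows that $a/b\in L^{\bH}$ if and only if
$b\otimes a-a\otimes b$ vanishes in $(A\otimes_KA)/(\fa)$. On the other hand, $a/b\in M$ if and only if it
vanishes in the localization $(L\otimes_KL)/(\fa)$. The flip of $A\otimes_KA$ preserves $\cO$, so the
right-handed version of $\mu$ is also bijective. Hence $(A\otimes_KA)/(\fa)$ is free over each of the two
copies of $A$, and it embeds in that localization.

(3) If $L/M$ is separable, then $L\otimes_ML$ is reduced, and so is its subring $\cO/\fa$. Conversely, let
$\cO/\fa$ be reduced. Given $E$, choose a residue field $\Omega$ of $E\otimes_ML$. Then
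\[ E\otimes_MAM\subset\Omega\otimes_MAM\simeq\Omega\otimes_C\cO/\fa, \]
and the last ring is reduced because $C$ is perfect. So the localization $E\otimes_ML$ of $E\otimes_MAM$
is reduced.
\end{proof}

\section{Basic facts on $\times_R$-bialgebras}\label{sec:xR}

Let $R\neq0$ be a commutative $\Bbbk$-algebra, and let $\cA$ be an \emph{$R$-ring}, that is, a $\Bbbk$-algebra
with an algebra map $R\to\cA$. Tensor products over $R$ always refer to the \emph{left} $R$-module structures.

\begin{definition}[Sweedler \cite{S}; cf.\ {\cite[Definition 2.1]{MY}}]\label{def:xR}
Let $\cA$ be projective as a left $R$-module, and let it be an $R$-coalgebra with coproduct
$\Delta(h)=\sum h_1\otimes h_2$ and counit $\varepsilon$. It is a \emph{$\times_R$-bialgebra} if, for all
$h,h'\in\cA$ and $x\in R$,
\begin{itemize}
\item[(a)] $\sum h_1x\otimes h_2=\sum h_1\otimes h_2x$;
\item[(b)] $\Delta(1)=1\otimes1$ and $\Delta(hh')=\sum h_1h'_1\otimes h_2h'_2$;
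\item[(c)] $\varepsilon(1)=1$ and $\varepsilon(hh')=\varepsilon(h\,\varepsilon(h'))$.
\end{itemize}
\end{definition}

By (a) and (b), $\cA$ acts through $\Delta$ on the tensor product over $R$ of two left $\cA$-modules. By (c),
it acts on $R$ by $h\cdot x=\varepsilon(hx)$. The coalgebra axioms say that the usual associativity and unit
isomorphisms are $\cA$-linear, and cocommutativity says the same of the flip. Thus the modules over a
cocommutative $\times_R$-bialgebra form a symmetric tensor category $\cA\text{-}\mathrm{Mod}$.

The basic example \cite[p.~117]{S} is the smash product $R\#D$, where $D$ is a cocommutative Hopf algebra and
$R$ is a $D$-module algebra. It is the $R$-coalgebra $R\otimes_\Bbbk D$, with the product determined by
$d\,x=\sum d_1(x)\,d_2$. The following fact is standard.

\begin{lemma}\label{lem:dual}
An $R\#D$-module $V$ which is finitely generated projective over $R$ has a dual in $R\#D\text{-}\mathrm{Mod}$.
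\end{lemma}

\begin{proof}
Let $\mathcal{S}$ be the antipode, and let $W$ be an $R\#D$-module. The rule
$(df)(v)=\sum d_1f(\mathcal{S}(d_2)v)$ makes $\operatorname{Hom}_R(V,W)$ an $R\#D$-module. Here $df$ is
$R$-linear because, by cocommutativity,
\[ (df)(xv)=\sum\bigl(d_1\mathcal{S}(d_4)\bigr)(x)\;d_2f(\mathcal{S}(d_3)v)=x\,(df)(v). \]
Put $V^*=\operatorname{Hom}_R(V,R)$. The evaluation $V^*\otimes_RV\to R$ and the canonical bijection
$V\otimes_RV^*\to\operatorname{Hom}_R(V,V)$ are $D$-linear. Since $\mathrm{id}_V$ is invariant, the
coevaluation is $D$-linear too.
\end{proof}

\section{The $\times_R$-bialgebra of an iterative $q$-difference ring}\label{sec:main}

\subsection{}
Let $F$ be a field of any characteristic. Let $q\in F$ be a root of unity of order $N>1$; this is the setting
of the theorems of \cite{H} and \cite{MY} that concern us. Our ground field $\Bbbk$ is the subfield of $F$
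generated by $q$. The Gaussian binomial coefficients are given by $\binom{m}{0}_q=1$ and, for $k>0$,
\begin{equation}\label{eq:Pascal}
\binom{0}{k}_q=0,\qquad \binom{m+1}{k}_q=q^k\binom{m}{k}_q+\binom{m}{k-1}_q .
\end{equation}
We write $[k]_q=(q^k-1)/(q-1)$.

\begin{definition}[Hardouin {\cite[Definition 2.4]{H}}; cf.\ {\cite[Definition 3.1]{MY}}]\label{def:ring}
An \emph{iterative $q$-difference ring} is a commutative ring $R\supset F(t)$, with an automorphism $\sigma$
extending $f(t)\mapsto f(qt)$, and with maps $\dl{k}:R\to R$, $k\ge0$, such that
\begin{itemize}
\item[(1)] $\dl{0}=\mathrm{id}$;
\item[(2)] $\sigma=\mathrm{id}+(q-1)t\,\dl{1}$;
\item[(3)] each $\dl{k}$ is additive;
\item[(4)] $\dl{k}(xy)=\sum_{i+j=k}\sigma^i(\dl{j}(x))\,\dl{i}(y)$;
\item[(5)] $\dl{i}\dl{j}=\binom{i+j}{i}_q\dl{i+j}$.
\end{itemize}
\end{definition}

Fix such a ring $R$. We first compute the operators on $\Bbbk[t]$. The device of looking at $t^2$ is taken from
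\cite[Lemma 3.2]{MY}.

\begin{lemma}\label{lem:monomial}
Each $\dl{k}$ is $\Bbbk$-linear, and $\dl{k}(t^m)=\binom{m}{k}_q\,t^{m-k}$ for all $m\geq0$.
\end{lemma}

\begin{proof}
By (5), $\dl{1}\dl{k-1}=\dl{k-1}\dl{1}=[k]_q\dl{k}$. So every $\dl{k}$ preserves $R_0=\ker\dl{1}$, which is the
fixed ring of $\sigma$. By (3) and (4), the map
\[ \tau:R_0\to R_0[[T]],\qquad\tau(x)=\sum_k\dl{k}(x)T^k, \]
is additive and multiplicative. The idempotent $\tau(1)$ has constant term $1$, so $\tau(1)=1$. In
$\prod_{i=1}^N(\tau(q)-q^i)=\tau(q)^N-1=0$, all factors but the first are units, so $\tau(q)=q$. Thus $\tau$
fixes $\Bbbk$, and (4) gives the $\Bbbk$-linearity.

By (2), $\dl{1}(t)=1$. We show by induction on $k\ge2$ that $a=\dl{k}(t)$ is zero. We have
$[k]_q\,a=\dl{k-1}(1)=0$ and $\dl{1}(a)=\dl{k}(1)=0$, that is, $q^ka=a=\sigma(a)$. By (4) and the induction
hypothesis, $\dl{k}(t^2)$ equals $2at+1$ if $k=2$, and $2at$ if $k>2$. Therefore
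\[ 2a=\dl{1}\dl{k}(t^2)=\dl{k}\dl{1}(t^2)=(1+q)a, \]
and $a=0$. Now (4) gives $\dl{k}(t^{m+1})=q^kt\,\dl{k}(t^m)+\dl{k-1}(t^m)$ for $k>0$, which is the recursion
\eqref{eq:Pascal}.
\end{proof}

\subsection{}
Identify $x\in R$ with the multiplication by $x$, and define
\[ \cH=\sum_{k\ge0}R\,\dl{k}\subset\operatorname{End}_\Bbbk(R). \]
By Definition \ref{def:ring} we have, for $x\in R$,
\begin{equation}\label{eq:rel}
\begin{gathered}
\dl{0}=1,\qquad \dl{i}\dl{j}=\binom{i+j}{i}_q\dl{i+j},\\
\dl{k}x=\sum_{i+j=k}\sigma^i(\dl{j}(x))\,\dl{i}.
\end{gathered}
\end{equation}
So $\cH$ is an $R$-ring, and it contains $\sigma$. We check in Proposition \ref{prop:presentation} that it is
the $\cH$ of \cite{MY}. An element of the $r$-th tensor power $\cH^{\otimes r}$ over $R$ can be evaluated on
$R^r$, by the rule
\[ (h\otimes h'\otimes\cdots)(x,x',\dots)=h(x)\,h'(x')\cdots. \]

\begin{lemma}[\textbf{Monomial test}]\label{lem:test}
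The $\dl{k}$ form a basis of the left $R$-module $\cH$. An element of $\cH^{\otimes r}$ which vanishes at all
$(t^{m_1},\dots,t^{m_r})$, $m_i\geq0$, is zero.
\end{lemma}

\begin{proof}
Let $u=\sum c_{k_1,\dots,k_r}\dl{k_1}\otimes\dots\otimes\dl{k_r}$, with coefficients in $R$ that are not all
zero. Choose $c_{m_1,\dots,m_r}\ne0$ with $m_1+\dots+m_r$ minimal. Since $\dl{m}(t^m)=1$ and $\dl{k}(t^m)=0$
for $k>m$, we get $u(t^{m_1},\dots,t^{m_r})=c_{m_1,\dots,m_r}\neq0$. This proves both assertions.
\end{proof}

\begin{proposition}\label{prop:cocom}
For each $h\in\cH$ there is a unique $\Delta(h)\in\cH\otimes_R\cH$ such that
\begin{equation}\label{eq:Delta}
\Delta(h)(x,y)=h(xy),\qquad x,y\in R.
\end{equation}
With this $\Delta$ and with $\varepsilon(h)=h(1)$, the $R$-ring $\cH$ is a cocommutative $\times_R$-bialgebra.
\end{proposition}

\begin{proof}
Uniqueness holds by Lemma \ref{lem:test}. For existence, use Condition (4) and extend
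\begin{equation}\label{eq:Delta-delta}
\Delta(\dl{k})=\sum_{i+j=k}\sigma^i\dl{j}\otimes\dl{i}
\end{equation}
$R$-linearly. By Lemma \ref{lem:test} again, each axiom may be checked by evaluation. Both sides of the
coassociative law send $(x,y,w)$ to $h(xyw)$. The counit law is $h(1\cdot x)=h(x)=h(x\cdot1)$, and
cocommutativity is $h(xy)=h(yx)$. In Definition \ref{def:xR}, both sides of (a) send $(y,w)$ to $h(xyw)$. Both
sides of the second equation of (b) send $(x,y)$ to $h(h'(xy))$, and both sides of the second equation of (c)
equal $h(h'(1))$. The conditions on $1$ are clear.
\end{proof}

\subsection{}
Let $B=\bigoplus_{n\ge0}\Bbbk\,\partial_n$ be the divided power Hopf algebra:
\[ \partial_0=1,\qquad\partial_m\partial_n=\binom{m+n}{n}\partial_{m+n},\qquad
\Delta(\partial_n)=\sum_{i+j=n}\partial_i\otimes\partial_j . \]
Let the generator $g$ of a cyclic group $G$ of order $N$ act on $B$ by the Hopf algebra automorphism
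$\partial_n\mapsto q^{-n}\partial_n$. From now on we put
\[ D=B\#\Bbbk G. \]
It has the basis $\partial_ng^i$ ($n\ge0$, $0\le i<N$), with $g$ grouplike and $\partial_ng=q^ng\partial_n$. It
is cocommutative and pointed, and $D^1=B$ is Birkhoff-Witt. So Section \ref{sec:review} applies to $D$.

The substitutions $g(f)=f(qt)$ and $\sum_n\partial_n(f)T^n=f(t+T)$ make $\Bbbk[t]$ a $D$-module algebra.
Explicitly,
\[ g(t^m)=q^mt^m,\qquad\partial_n(t^m)=\binom{m}{n}t^{m-n}. \]

\begin{lemma}[\textbf{Partial fractions}]\label{lem:pf}
The two families of operators on $\Bbbk[t]$,
\[ t^k\dl{k}\quad(k\ge0)\qquad\text{and}\qquad t^n\partial_ng^i\quad(n\ge0,\ 0\le i<N), \]
are $\Bbbk$-bases of the same subspace of $\operatorname{End}_\Bbbk(\Bbbk[t])$.
\end{lemma}

\begin{proof}
Each of these operators has the form $t^m\mapsto\lambda_mt^m$; encode it by $\sum_m\lambda_mz^m\in\Bbbk[[z]]$.
By Lemma \ref{lem:monomial}, the recursion \eqref{eq:Pascal} and the binomial series, the two families become
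\begin{align*}
f_k&=\sum_m\binom{m}{k}_qz^m=\frac{z^k}{(1-z)(1-qz)\cdots(1-q^kz)},\\
e_{n,i}&=\sum_m\binom{m}{n}q^{im}z^m=\frac{(q^iz)^n}{(1-q^iz)^{n+1}}.
\end{align*}
The $f_k$ are linearly independent, because $f_k$ vanishes to order exactly $k$ at $0$. The $e_{n,i}$ are
linearly independent, because the only pole of $e_{n,i}$ is at $q^{-i}$ and has order exactly $n+1$. For
$s\geq1$ we have $(1-z^N)^s=\prod_{j=0}^{sN-1}(1-q^jz)$. Hence the $sN$-dimensional space
\[ \bigl\{\,P(z)/(1-z^N)^s\ \big|\ P\in\Bbbk[z],\ \deg P<sN\,\bigr\} \]
contains the $sN$ elements $f_k$ with $k<sN$, and the $sN$ elements $e_{n,i}$ with $n<s$. So each of these two
sets is a basis of it. Take the union over $s$.
\end{proof}

Here is the main result.

\begin{theorem}\label{thm:main}
In every characteristic, the action of $D$ on $\Bbbk[t]$ extends uniquely to an action on $R$ by operators in
$\cH$. This makes $R$ a $D$-module algebra, with $g$ acting as $\sigma$, and gives an isomorphism
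\[ R\#D\overset{\simeq}{\longrightarrow}\cH \]
of cocommutative $\times_R$-bialgebras. Hence $\cH\text{-}\mathrm{Mod}=R\#D\text{-}\mathrm{Mod}$ as symmetric
tensor categories, and every object which is finitely generated projective over $R$ has a dual.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:pf} we have $t^n\partial_ng^i=\sum_kc_{n,i,k}\,t^k\dl{k}$ on $\Bbbk[t]$, where the
$c_{n,i,k}\in\Bbbk$ form the matrix of a change of basis. Define a $\Bbbk$-linear map
\[ \rho:D\to\cH,\qquad\rho(\partial_ng^i)=t^{-n}\sum_kc_{n,i,k}\,t^k\dl{k}. \]
Since $t$ is a unit, the $\rho(\partial_ng^i)$ form an $R$-basis of $\cH$. By construction, $\rho(d)$ agrees
with $d$ on $\Bbbk[t]$, and by Lemma \ref{lem:test} it is the only element of $\cH$ that does. As $\Bbbk[t]$ is
a $D$-module algebra, the equations
\begin{gather*}
\rho(1)=1,\qquad\rho(g)=\sigma,\qquad\rho(dd')=\rho(d)\rho(d'),\\
\Delta(\rho(d))=\sum\rho(d_1)\otimes\rho(d_2)
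\end{gather*}
are true after evaluation at powers of $t$. By Lemma \ref{lem:test} they are true. Also
$\rho(d)(1)=\varepsilon(d)$. In view of \eqref{eq:Delta}, all this says that $R$ is a $D$-module algebra, and
that $x\#d\mapsto x\rho(d)$ is a map of $R$-rings and of $R$-coalgebras. It takes a basis to a basis, so it is
an isomorphism. The assertion on duals is Lemma \ref{lem:dual}.
\end{proof}

For example, if $q=-1$, then $e_{1,0}=f_1+2f_2$. So $\partial_1$ acts on $R$ as the derivation
$\dl{1}+2t\,\dl{2}$.

\subsection{}
It remains to match $\cH$ with the definitions in \cite{H} and \cite{MY}. An \emph{iterative $q$-difference
module} \cite[Definition 3.1]{H} is a free $R$-module of finite rank, with additive operators $\dl{k}$ that
satisfy \eqref{eq:rel} and make $1+(q-1)t\,\dl{1}$ bijective.

In \cite[Section 3]{MY} one starts from the Hopf algebra $H_q$ generated by symbols $\sigma$ and $\dl{k}$,
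subject to the first line of \eqref{eq:rel} and to
\begin{equation}\label{eq:sigma}
\sigma^N=1,\qquad\dl{k}\sigma=q^k\sigma\dl{k}.
\end{equation}
In $H_q$ the element $\sigma$ is grouplike, $\Delta(\dl{k})$ is given by \eqref{eq:Delta-delta}, and
$\varepsilon(\dl{k})=0$ for $k>0$. The $\times_R$-bialgebra of \cite{MY} is $(R\#H_q)/I$, where $I$ is the ideal
generated by $\sigma-1-(q-1)t\,\dl{1}$.

\begin{proposition}\label{prop:presentation}
The relations \eqref{eq:rel} are defining relations for the $R$-ring $\cH$. Consequently:
\begin{itemize}
\item[(1)] the iterative $q$-difference modules are exactly the $\cH$-modules which are free of finite rank
over $R$;
\item[(2)] $I$ is a coideal, and $(R\#H_q)/I\simeq\cH$ as $R$-rings and $R$-coalgebras.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\cA$ be any $R$-ring generated by elements $\dl{k}$ which satisfy \eqref{eq:rel}. These elements span
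$\cA$ as a left $R$-module. An $R$-ring map $\cA\to\cH$ with $\dl{k}\mapsto\dl{k}$ takes this spanning family to
a basis, so it is bijective. This proves the first assertion.

The relations \eqref{eq:sigma} hold in $\cH$ by the monomial test. In particular $\sigma$ is bijective on every
$\cH$-module, and (1) follows. Moreover, $R$ is an $H_q$-module algebra, by Condition (4). The resulting
$R$-ring map $R\#H_q\to\cH$ kills $I$, preserves $\varepsilon$, and preserves $\Delta$ by the uniqueness in
\eqref{eq:Delta}. The first paragraph applies to $\cA=(R\#H_q)/I$, and gives (2).
\end{proof}

Thus Theorem \ref{thm:main} contains \cite[Theorem 3.15]{MY}.

\section{How Hardouin's theorems follow}\label{sec:Hardouin}

An element of an $\cH$-module is \emph{constant} if it is killed by all $\dl{k}$, $k>0$. Hardouin's notions of
simple ring, fundamental matrix, Picard-Vessiot ring and $\Aut(A/K)$ are those of Section \ref{sec:review},
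with the operators $\dl{k}$ in place of $D$, and with constants in place of invariants. The $\dl{k}$ act on
tensor products by \eqref{eq:Delta-delta}.

We now deduce her three main theorems from Theorem \ref{thm:AM}, which proves \cite[Claim 4.1]{MY}. In
\cite{H} the base $K$ is a field. We allow the wider generality of \cite[Section 4.3]{MY}.

\begin{theorem}[Hardouin {\cite[Theorems 4.7, 4.12, 4.20]{H}}]\label{thm:Hardouin}
Let $K$ be a simple artinian iterative $q$-difference ring whose field $C$ of constants is algebraically
closed. Let $V$ be an iterative $q$-difference module over $K$.
\begin{itemize}
\item[(1)] There is an iterative $q$-difference Picard-Vessiot ring $A$ for $V$, unique up to isomorphism.
\item[(2)] The functor $\bG=\Aut(A/K)$ is an affine algebraic group scheme over $C$. It is represented by the
algebra of constants of $A\otimes_KA$.
\item[(3)] The iterative $q$-difference structure of $A$ extends uniquely to $L=Q(A)$. For every total iterative
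$q$-difference ring $M$ between $K$ and $L$, the ring $AM$ is a Picard-Vessiot ring over $M$. The maps
\[ M\mapsto\Aut(AM/M),\qquad\bH\mapsto L^{\bH} \]
are mutually inverse, inclusion-reversing bijections between these $M$ and the closed subgroup schemes $\bH$ of
$\bG$.
\item[(4)] If $\bH$ is normal, then $A^{\bH}$ is a Picard-Vessiot ring over $K$ with total quotient ring
$L^{\bH}$, and $\Aut(A^{\bH}/K)\simeq\bG/\bH$.
\item[(5)] $L/L^{\bH}$ is separable if and only if $\bH$ is reduced.
\end{itemize}
\end{theorem}

The proof rests on the following dictionary.

\begin{proposition}\label{prop:dictionary}
Let $R$ be an iterative $q$-difference ring, and let $S\supset R$ be a commutative ring. The iterative
$q$-difference structures on $S$ which extend that of $R$ correspond bijectively to the $D$-module algebra
structures on $S$ which extend that of $R$. The correspondence respects morphisms over $R$, stable ideals,
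stable intermediate rings and tensor products over $R$. In every $\cH$-module, the constants are the
$D$-invariants.
\end{proposition}

\begin{proof}
Consider the $\cH$-module structures on the $R$-module $S$ for which the inclusion $R\to S$ and the product
$S\otimes_RS\to S$ are $\cH$-linear. Since $\cH=R\#D$, these are the $D$-module algebra structures in question.

They are also the iterative $q$-difference structures in question. Indeed, such a structure makes $S$ an
$\cH$-module by Proposition \ref{prop:presentation}, and by \eqref{eq:Delta-delta}, Condition (4) of Definition
\ref{def:ring} says exactly that the product is $\cH$-linear. Conversely, Conditions (1), (2), (3), (5) hold on
any $\cH$-module. If the inclusion and the product are $\cH$-linear, then (4) holds, and $\sigma$ acts as a ring
automorphism because it is grouplike and $\sigma^N=1$.

The notions listed in the statement are defined in terms of $\cH\text{-}\mathrm{Mod}$, so they agree. Finally,
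for $w$ in an $\cH$-module, the equation $hw=\varepsilon(h)w$ is $R$-linear in $h$. On the basis $\dl{k}$ it
says that $w$ is constant, and on the basis $\partial_ng^i$ it says that $w$ is $D$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hardouin}]
Apply Theorem \ref{thm:main} and Propositions \ref{prop:presentation} and \ref{prop:dictionary} with $R=K$.
Then $K$ is an AS $D$-module algebra with $K^D=C$, and $V$ is a $K\#D$-module of finite rank. The iterative
$q$-difference Picard-Vessiot rings and their automorphism functors are the PV rings and the functors of Section
\ref{sec:review}.

Theorem \ref{thm:AM}(5) gives a PV extension $(L/K,A,\cO)$ with $A$ a PV ring for $V$. Together with Lemma
\ref{lem:suppl}(1), this proves (1). Part (2) is Theorem \ref{thm:AM}(2),\,(4).

The structure on $L$ is unique: for $x=a/b$ we must have $\sigma(x)=\sigma(a)/\sigma(b)$, and the product rule
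for $a=xb$ determines $\dl{k}(x)$ by induction on $k$. By Theorem \ref{thm:AM}(1), applied to $L$, the rings $M$
in (3) are the intermediate AS $D$-module algebras. So the rest of (3) follows from Theorem
\ref{thm:AM}(2)--(4) and Lemma \ref{lem:suppl}(2). The same results give (4), since $\bG/\bH$ is algebraic.
Part (5) is Lemma \ref{lem:suppl}(3).
\end{proof}

\begin{remark}
Since $\cH\text{-}\mathrm{Mod}$ equals $K\#D\text{-}\mathrm{Mod}$ in every characteristic, other results on AS
$D$-module algebras transfer with no further argument. An example is the Tannaka-type theorem
\cite[Theorem 4.10]{AM}.
\end{remark}

\section{Skew iterative derivations}\label{sec:skew}

Keep $F$ and $q$ as above, and let $R$ be a commutative $F$-algebra with an $F$-algebra endomorphism $\sigma$.
A \emph{$q$-skew iterative $\sigma$-derivation}, in the sense of Heiderich \cite[Definition 2.3.13]{He}, is a
sequence of $F$-linear maps $\dl{k}:R\to R$ which satisfy Conditions (1), (4), (5) of Definition \ref{def:ring}
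and $\dl{k}\sigma=q^k\sigma\dl{k}$. In \cite[Section 5]{MY} the theory is extended to such operators, under the
hypotheses of the next proposition. That case is in fact an instance of the one already treated.

\begin{proposition}
Assume that $R$ is a field, $\sigma\ne\mathrm{id}$ and $\dl{1}\ne0$. Then $R$ contains an element $t$,
transcendental over $F$, with respect to which $\sigma$ and the $\dl{k}$ make $R$ an iterative $q$-difference
ring.
\end{proposition}

\begin{proof}
Comparing $\dl{1}(xy)$ with $\dl{1}(yx)$ gives
\[ \dl{1}(x)\,(\sigma(y)-y)=\dl{1}(y)\,(\sigma(x)-x). \]
So $\dl{1}=u(\sigma-\mathrm{id})$ for some $u\in R^\times$. The relation $\dl{1}\sigma=q\sigma\dl{1}$ becomes
$(u-q\sigma(u))(\sigma^2-\sigma)=0$. As $\sigma$ is injective and is not the identity, $\sigma^2\neq\sigma$, and
so $u=q\sigma(u)$. Put $t=1/((q-1)u)$. Then $\sigma(t)=qt$, and Condition (2) holds.

The proofs of Lemmas \ref{lem:monomial} and \ref{lem:test} use neither the transcendence of $t$ nor the
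surjectivity of $\sigma$, so both lemmas apply. If $P$ is a monic polynomial of degree $m$ over $F$, then
$\dl{m}(P(t))=1$. Hence $t$ is transcendental over $F$. The monomial test gives $\sigma^N=\mathrm{id}$, so
$\sigma$ is an automorphism.
\end{proof}

\end{document}
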